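\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\bf F}}
\begin{document}

\title{Complete results for deformed defects with polynomial potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all real polynomial potentials whose kinks or lumps can be
written with radicals, exponentials and quadratures. Each one comes from a
potential of degree at most two, through one rational deformation of degree
at most four followed by polynomial deformations that are powers, of
Chebyshev type, or at most quartic. It follows that the soluble nonnegative
potentials with only real zeros form exactly five families. We also find the
soluble asymmetric $\phi^6$ models, and we prove that no polynomial
potential bounded from below has a closed-form kink with a power-law tail.
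\end{abstract}

\maketitle

\section{Introduction}

Kinks and lumps of polynomial potentials appear in field theory and in the
study of phase transitions, but beyond the lowest degrees they are usually
known only implicitly \cite{lohe,kcs}. The deformation procedure \cite{blm}
is a source of exceptions. Almeida, Bazeia, Losano and Malbouisson
\cite{ablm} extended it to some non-bijective functions, and obtained a
sequence of soluble polynomial models and several periodic ones. Later work
added the Chebyshev families \cite{bglm}, two explicit $\phi^8$ cases
\cite{gmb}, and further one-parameter families \cite{kds}. These are
constructions, and they leave open which other models are soluble. The
question is raised for the $\phi^8$ model in Ref.~\cite{gmb}, and for
power-law tails in Ref.~\cite{ks}.

Here we answer it for real polynomial potentials of every degree. In
Sec.~\ref{sec:conv} we show that every closed-form defect is a deformed
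defect, and we settle the case of power-law tails. The starting point is a
theorem of Srinivasan \cite{sri}, which extends work of Rosenlicht and
Singer; see also Ref.~\cite{npt}. In Sec.~\ref{sec:comp} we prove the main
result, a short list of deformations that generates all soluble models. In
Sec.~\ref{sec:mod} we apply it to three classes of potentials.

The closest mathematical work is Ritt's classification of the polynomials
invertible by radicals \cite{ritt}, together with the classifications of
primitive monodromy groups of complex rational functions with one multiple
pole \cite{az} or with two poles \cite{mul}. The functions that occur here
need not belong to these classes, and our argument relies on their being
real. A Galois criterion for periodic orbits of polynomial oscillators was
recently studied in Ref.~\cite{pil}.

\section{Converse procedure}
\label{sec:conv}

Take one real scalar field in (1,1) dimensions, with potential $V$. By a
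defect we mean a bounded nonconstant solution of $\phi_{xx}=V'(\phi)$ on the
real line such that $\phi\to\bar\phi$ and $\phi_x\to0$ as $x\to-\infty$,
where $V(\bar\phi)=V'(\bar\phi)=0$. This includes kinks and lumps, and it
gives $\phi_x^2=2V(\phi)$. Following Refs.~\cite{blm,ablm}, we call
\be
V(\phi)=\frac{U[f(\phi)]}{[f'(\phi)]^2}
\label{def}
\ee
the $f$-deformation of $U$. The field $\chi=f(\phi)$ then obeys
$\chi_x^2=2U(\chi)$.

We call a defect \emph{soluble} if, near some point, it belongs to a field of
meromorphic functions built from $\C$ by adjoining finitely many functions
$t$, each with $t_x$ or $t_x/t$ in the field already constructed. This allows
any finite combination of arithmetic operations, radicals, exponentials,
logarithms, trigonometric functions and their inverses, and indefinite
integrals. If roots of arbitrary polynomial equations may also be adjoined,
the defect is called \emph{Liouvillian}.

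For a rational potential $V$ and a point $u$ of the Riemann sphere, define
the index
\be
\nu_V(u)=2-{\rm ord}_uV,\qquad \nu_V(\infty)=\deg V-2,
\ee
the first formula being for finite $u$. In a local coordinate $w$ centered at
the point, $d\phi^2/V$ behaves as $w^{\nu}(dw/w)^2$. Eq.~(\ref{def}) says
that $d\phi^2/V=d\chi^2/U$. Thus, for rational $f$ with local degree
$e_f(u)$,
\be
\nu_V(u)=e_f(u)\,\nu_U[f(u)].
\label{ind}
\ee
The potential $V$ is a polynomial exactly when $\nu_V(u)\le2$ at all finite
points. For polynomial $U$ and $f$, this means that every critical point of
$f$ is sent to a multiple zero of $U$ (compare Ref.~\cite{bglm}), or is
nondegenerate and sent to a simple zero. The second alternative is the one
that turns lumps into kinks in Ref.~\cite{ablm}.

The monodromy group of $f$ is the Galois group of the equation $f(\phi)=t$
over $\C(t)$. The deformation procedure has the following converse.

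\emph{Statement 1. Let a real polynomial $V$ have a Liouvillian defect. After
a translation of $x$, there is a real rational function $f$ such that
$s(x)=f[\phi(x)]$ is one of
\be
x,\quad e^{\kappa x},\quad x^2,\quad \cosh\kappa x,\quad \sinh\kappa x,
\label{free}
\ee
with $\kappa\ne0$ real. It can be taken among the first two if $V$ is the
square of a polynomial. Thus $V$ is the $f$-deformation of $U=1/2$,
$\kappa^2\chi^2/2$, $2\chi$ or $\kappa^2(\chi^2\mp1)/2$, respectively. The
defect is soluble if and only if the monodromy group of $f$ is solvable.}

To prove this we use Theorem 2.2(IV) of Ref.~\cite{sri}: a differential field
that strictly contains $\C$ and lies in a Liouvillian extension of $\C$ has
an element $z\notin\C$ with $z_x=1$ or $z_x=\kappa z$, $\kappa\in\C$. Hence
$K=\C(\phi,\phi_x)$ contains $x$, or $e^{\kappa x}$ with $\kappa\neq0$. In
the second case $e^{\kappa x}$ is an algebraic function of $\phi$. As
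$x\to-\infty$ it is asymptotic to a nonzero constant times a real power of
$|\phi-\bar\phi|$. Its phase therefore converges, and $\kappa$ is real.

If $V$ is a square, then $K=\C(\phi)$ and we have found $f$. Otherwise
$\phi_x\to-\phi_x$ defines an automorphism of $K$ with fixed field
$\C(\phi)$. It anticommutes with $d/dx$ and commutes with complex
conjugation. So it sends $x$ to $2x_0-x$, or $e^{\kappa x}$ to
$Ce^{-\kappa x}$, with $x_0$ and $C\ne0$ real. Then $(x-x_0)^2$ or
$e^{\kappa x}+Ce^{-\kappa x}$ belongs to $\C(\phi)$, and a translation and a
rescaling give (\ref{free}). In all cases $f$ is real on an interval, so it
has real coefficients. The relation $s_x^2=2U(s)$ gives (\ref{def}).

The last assertion is a classical argument \cite{kho}. If the group is
solvable, $\phi$ is given by radicals in $s$. Conversely, let $\phi$ be
soluble. Adjoin to $\C(s)$ first $s_x$, which is at most quadratic over it,
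and then the functions $t$ that lead to $\phi$. A transcendental $t$ does not
change the Galois group of $f(\phi)=s$. Let $t$ be algebraic of degree $m$
over the preceding field. If $t_x$ is in that field, $t-{\rm Tr}(t)/m$ is
constant, and if $t_x/t$ is in that field, $t^m/{\rm N}(t)$ is constant. So
each step replaces the Galois group by a normal subgroup with cyclic
quotient. The last group fixes the root $\phi$, and hence so does some term
of the derived series of the monodromy group. That term is normal in a
transitive group, so it fixes every root and is trivial. This ends the proof.

A defect has a power-law tail when the zero that it approaches has order at
least three. For this case Statement 1 already gives an obstruction.

\emph{Statement 2. If a real polynomial $V$ has a Liouvillian defect with a
power-law tail, then $V\to-\infty$ both as $\phi\to+\infty$ and as
$\phi\to-\infty$.}

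Indeed, $V$ has a negative index, and by (\ref{ind}) so does $U$. Thus $s=x$
or $s=x^2$. Squaring $f$ in the first case, we have
\be
f[\phi(x)]=x^2,\qquad V=2f/f'^2,
\label{pl}
\ee
the first identity holding for all real $x$ by analyticity. Since
$\nu_V(\infty)>0$, while $U=2\chi$ has index $-1$ at infinity, the real
number $c=f(\infty)$ is finite. By (\ref{ind}) the critical values of $f$ lie
in $\{0,c,\infty\}$.

Suppose that $c\ge0$, and let $I=[0,c]$. The complement of $I$ in the sphere
is a topological disk with at most one critical value. All components of its
preimage are then disks, and so $f^{-1}(I)$ is connected. This set contains
$\infty$, and also the compact real set $J=\phi([-\sqrt c,\sqrt c])$. Extend
$\phi$ holomorphically to a complex neighborhood $\Omega$ of
$[-\sqrt c,\sqrt c]$. The set $\phi(\Omega)$ is open, and (\ref{pl}) shows
that it meets $f^{-1}(I)$ exactly in $J$. Thus $J$ is a nonempty proper
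subset of $f^{-1}(I)$ that is both open and closed, a contradiction. Hence
$c<0$, and $V=2f/f'^2$ is negative for large $|\phi|$, as claimed.

The potentials $2(\phi^3-\phi^4)$ and $(1-\phi^2)^3/2$ of Ref.~\cite{ablm}
show that this behavior does occur. Statement 2 also explains why the
nonnegative polynomial-type models with explicit power-law kinks in
Refs.~\cite{kds,ks} contain absolute values. No true polynomial bounded from
below can replace them.

\section{Complete procedure}
\label{sec:comp}

Statement 1 does not say which functions $f$ can occur. To describe them we
use the Dickson polynomials, defined by
\be
D_p(z+c/z,\,c)=z^p+(c/z)^p .
\label{dick}
\ee
For $c=0$ this is the power $\phi^p$. For $c>0$ it is a rescaled Chebyshev
polynomial $T_p(\phi)=\cos(p\arccos\phi)$, and for $c<0$ and $p$ odd it is a
rescaled $\sinh(p\,{\rm arcsinh}\,\phi)$. Our main result is the following.

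\emph{Statement 3. Let $V$ be a real polynomial of degree $d\ge5$ that has a
defect. The defect is soluble if and only if there is a chain of deformations
\be
V_0\xrightarrow{\;g_1\;}V_1\xrightarrow{\;g_2\;}\cdots
\xrightarrow{\;g_\ell\;}V_\ell=V
\label{chain}
\ee
in which all $V_j$ are real polynomials, $\deg V_0\le2$, and}

\emph{(a) $g_1$ is a real rational function of degree at most four;}

\emph{(b) each later $g_j$ is a real polynomial of degree at most four, or is
$\alpha D_p(\phi+\beta,c)+\gamma$, with $p\geq5$ prime and
$\alpha,\beta,\gamma,c$ real.}

\emph{The chain can be chosen so that $f=g_1\circ\cdots\circ g_\ell$ obeys}
\be
\deg f\le\tfrac43(d-2).
\label{bound}
\ee

In particular, if one defect of $V$ is soluble then all are, and we may call
$V$ itself soluble. Rule (\ref{ind}) tells which steps keep the potential
polynomial. The case $d\le4$ is immediate, since the M\"obius map
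$\chi=1/(\phi-\bar\phi)$ then leads to a potential of degree at most two.

The condition is sufficient, because the static equation for $V_0$ is linear
and each $g_j$ is inverted by radicals. Necessity rests on the next
statement, where indecomposable means not a composition of two real rational
functions of degree greater than one.

\emph{Statement 4. Let $g$ be an indecomposable real rational function of
degree $n\ge5$ with solvable monodromy group. Suppose that $U$ and its
$g$-deformation $W$ are real polynomials, with $\deg W\ge5$ and
$\deg U\ne3,4$. Then $n$ is prime and $g=\mu[D_n(\phi+\beta,c)]$, with
$\beta,c$ real and $\mu$ a real M\"obius map.}

We first collect some standard facts \cite{books}. Let $G$ and $A$ be the
Galois groups of $g(\phi)=t$ over $\C(t)$ and $\R(t)$, acting on the $n$
roots. Then $G$ is normal in $A$, with index at most two, so $A$ is solvable.
By L\"uroth's theorem, indecomposability means that $A$ is primitive. By
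Galois' theorem on solvable primitive groups, $n=p^k$ with $p$ prime, and the
roots can be identified with $\F_p^k$ so that $A$ acts by affine maps whose
linear parts form an irreducible group $A_0\subset{\rm GL}(k,p)$.

To each point $y$ belongs a local monodromy $\sigma_y\in G$, whose cycle
lengths are the local degrees of $g$ over $y$. Suitably chosen and ordered,
these elements generate $G$ and have product one. Reality enters through a
special case of Fried's branch cycle argument:
\be
y\in\R\cup\{\infty\}\ \Longrightarrow\ \sigma_y\sim\sigma_y^{-1}
\ \ {\rm in}\ A,
\label{real}
\ee
where $\sim$ denotes conjugacy. To see it, expand the roots in fractional
powers of $t-y$, or of $1/t$. The monodromy multiplies the expansion variable
by a root of unity. Conjugation of the coefficients is an element of $A$, and
it inverts that root of unity.

Now put $y_0=g(\infty)$, $e=e_g(\infty)$ and $\sigma=\sigma_{y_0}$.
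Eq.~(\ref{ind}) gives
\be
e\,\nu_U(y_0)\ge3,\qquad e_g(u)\,\nu_U(y_0)\le2
\label{fib}
\ee
for all finite $u$ over $y_0$.

Suppose first that $e=n$. As a matrix of size $k+1$ over $\F_p$, the affine
map $\sigma$ has order $p^k$. So $(\sigma-1)^{k+1}=0$ and
$(\sigma-1)^{p^{k-1}}\ne0$, which requires $p^{k-1}\le k$. Since $n\ge5$, we
get $k=1$. Up to a real M\"obius map, $g$ is then a real polynomial of prime
degree $p\ge5$ with solvable monodromy. By Ritt's theorem \cite{ritt}, such a
polynomial is $\phi^p$ or $T_p$ up to complex affine changes of both
variables. It therefore equals $\alpha D_p(\phi+\beta,c)+\gamma$. The
coefficients of $\phi^p$, $\phi^{p-1}$, $\phi^{p-2}$ and $\phi^0$ show in
turn that $\alpha$, $\beta$, $c$ and $\gamma$ are real.

It remains to exclude $e<n$. In this case $\deg U\le2$, because for
$\deg U\ge5$ the point $\infty$ has index at least three and has no finite
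preimage. By (\ref{fib}), $\sigma$ has one cycle of length $e$, and there are
two possibilities. Either $\nu_U(y_0)=2$, $e\ge2$ and all other roots are
fixed, or $\nu_U(y_0)=1$, $e\ge3$ and all other cycles have length at most
two. A nontrivial affine map fixes at most $n/2$ points, so $\sigma$ is not a
transposition. Thus $e\ge3$ in both cases.

The complement $S$ of the long cycle is then the fixed set of $\sigma^2$. It
is a nonempty proper affine subspace, with direction $E=\ker(L^2-1)$, where
$L$ is the linear part of $\sigma$. We bound the sizes of $E$ and of
$\F_p^k/E$.

Translations by $E$ commute with $\sigma^2$ and preserve the long cycle, on
which $\sigma^2$ has at most two orbits. A subgroup of $E$ of index at most
two therefore acts freely on one such orbit and commutes with a cyclic
permutation of it. That subgroup is cyclic, so its order is at most $p$.
Hence $|E|\le p$ for odd $p$, and $|E|\le4$ for $p=2$.

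Let $q=n/|E|$. On the quotient $\F_p^k/E$, with the class of $S$ as origin,
$\sigma$ acts linearly and permutes the $q-1$ nonzero vectors cyclically. It
is thus multiplication by a generator $\zeta$ of $\F_q^*$, with eigenvalues
$\zeta^{p^i}$, $p^i<q$. The remaining eigenvalues of $L$ are $\pm1$. By
(\ref{real}), $\zeta^{-1}$ is an eigenvalue of $L$. If $q\ge5$ it is not
$\pm1$, so $q-1$ divides some $p^i+1\le q/2+1$, which is impossible. Hence
$q\le4$, and $n=q|E|$ is $8$, $9$ or $16$.

Let $n=8$. The maximal subgroups of the simple group ${\rm GL}(3,2)$ are
reducible or of order $21$, so $A_0$ has odd order. In a group of odd order
only the identity is conjugate to its inverse. Thus $L=1$ and $\sigma^2=1$,
contrary to $e\ge3$.

Let $n=16$. Then $q=|E|=4$ and $e=12$. The characteristic polynomial of $L$
is $(X-1)^2(X^2+X+1)$, and $L^2=1$ on $E$, so $L^6=1$. Hence $\sigma^6$ is a
translation with a fixed point, that is, the identity. This contradicts
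$e=12$.

Let $n=9$. Then $q=|E|=3$ and $\zeta=-1$. Since $L^2\ne1$, the matrix $L$ is
not diagonalizable. So it has the double eigenvalue $-1$, its determinant is
one, and $E$ is its only invariant line. As $\sigma$ moves points of $S$,
$y_0$ is a simple zero of $U$. By (\ref{ind}), the only other possible
critical values are $\infty$ and a second simple zero $y_1$ of $U$, for which
$\sigma_{y_1}^2=1$. Call $L_\infty$ and $L_1$ the corresponding linear parts,
with $L_1=1$ if there is no $y_1$. We may take $LL_1L_\infty=1$.

If $L_1=\pm1$, it preserves $E$. Otherwise $\det L_1=\det L_\infty=-1$, so
${\rm tr}\,L_\infty^{-1}=-{\rm tr}\,L_\infty$. By (\ref{real}) this trace
vanishes, and then $L_\infty^2=1$. It follows that $L_1LL_1=L^{-1}$, and
again $L_1$ preserves $E$. Thus $E$ is the unique line invariant under the
linear parts of $G$. Since $G$ is normal in $A$, the group $A_0$ preserves
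$E$, contrary to its irreducibility. This proves Statement 4.

We can now finish the proof of Statement 3. Let the defect be soluble, and
take $U$ and $f$ from Statement 1. Write $f=g_1\circ\cdots\circ g_\ell$ with
indecomposable real factors. Their monodromy groups are subquotients of that
of $f$, so they are solvable. By inserting real M\"obius maps between the
factors we arrange that $g_j(\infty)=\infty$ for $j\ge2$. Put $V_0=U$, and
let $V_j$ be the $g_j$-deformation of $V_{j-1}$.

Each $V_j$ is a polynomial. Indeed, a finite pole of $V_j$, $j\geq1$, has
index at least three, and its preimages under
$g_{j+1}\circ\cdots\circ g_\ell$ are finite. By (\ref{ind}) they would be
poles of $V$.

Let $V_i$ be the last member of degree at most four. All its indices are at
most two, and the image of $\bar\phi$ is a real point, possibly $\infty$, of
index at most zero. A real M\"obius change of field that moves this point to
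infinity turns $V_i$ into a polynomial of degree at most two. We restart the
chain there, and so we may assume that $\deg V_j\ge5$ for all $j\ge1$. Note,
for later use, that all members are still rational deformations of $U$.

For $j\ge2$ the point $\infty$ has index at least three for $V_{j-1}$. It has
no finite preimage, so $g_j$ is a polynomial, and Statement 4 gives (b).
Moreover,
\be
d-2=\nu_{V_1}(\infty)\prod_{j\ge2}\deg g_j,\qquad \nu_{V_1}(\infty)\ge3 .
\ee
If $\deg g_1\le4$, we get (a) and (\ref{bound}). Otherwise Statement 4 gives
$g_1=\mu[D_p(\phi+\beta,c)]$. Then $\deg g_1\le\nu_{V_1}(\infty)$, so
(\ref{bound}) holds again, and we split $g_1$ into a step $\mu$ of type (a)
and a step of type (b). The potential between them is a polynomial, by the
argument above. The proof is complete.

\section{Soluble models}
\label{sec:mod}

We start with the models $V=\frac12\prod_i(\phi-a_i)^{2m_i}$, where the $a_i$
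are real. These are the nonnegative polynomials with only real zeros, and
they include the sequence obtained from the $\phi^4$ model in
Ref.~\cite{ablm}.

\emph{Statement 5. Let $V\ge0$ be a polynomial with only real zeros, at least
two of them distinct. Its kinks are soluble if and only if, up to an affine
change of the field and a positive factor,
\be
V=\frac{(1-\phi^2)^2\,[T_m'(\phi)]^2}{2m^4}
\prod_{b\in B}[T_m(\phi)-\epsilon b]^2,
\label{five}
\ee
where $m\ge1$, $\epsilon=\pm1$, and $B$ is one of the five sets below.}
\be
\begin{array}{c|c}
B & (n_i)\\ \hline
\emptyset & (1,-1)\\
\{1/3\} & (1,-3,2)\\
\{1/2\} & (1,-4,3)\\
\{-1/3,\,1/3\} & (1,-3,3,-1)\\
\{3-2\sqrt3,\;3-4/\sqrt3\} & (1,-2,3,-2)
\end{array}
\label{tab}
\ee
\emph{If $b_1<\cdots<b_M$ are the points of $B\cup\{\pm1\}$, the kinks are
\be
\phi(x)=\cos\frac{\arccos[\epsilon\chi(x)]+2\pi j}{m},
\label{kinks}
\ee
where $j=0,\dots,m-1$ and $\chi\in(-1,1)$ solves the at most quartic
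equation}
\be
\prod_i|\chi-b_i|^{n_i}=e^{\pm\kappa x},\qquad
\kappa=2\prod_{b\in B}(1+b).
\label{seed}
\ee

To prove necessity we may assume $d\ge6$. Since $V$ is a square, Statement 1
gives $U=1/2$ or $U=\kappa^2\chi^2/2$. In the first case the vacua would have
negative index, which Statement 2 forbids. So all potentials in the chain
constructed above have even nonnegative indices. Hence $V_0$ has the form
$\kappa^2\chi^2/2$ after a shift, and $V_1=Q^2/2$, where $Q$ has simple zeros
$b_1,\dots,b_M$, with $M\ge2$. Let $h=g_2\circ\cdots\circ g_\ell$. By
(\ref{ind}) the zeros of $V$ are the preimages of the $b_i$ under $h$, and
the finite critical values of $h$ are among the $b_i$. In particular the
$b_i$ are real, and we normalize them as $-1=b_1<\cdots<b_M=1$.

From $g_1'/g_1=\pm\kappa/Q$ we find $g_1\propto\prod_i(\chi-b_i)^{n_i}$, with
integers $n_i=\pm\kappa/Q'(b_i)$. The residue theorem gives
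\be
\sum_i n_i\,b_i^{\,j}=0,\qquad 0\le j\le M-2 .
\label{mom}
\ee
Consider the step function equal to $n_1+\cdots+n_i$ on $(b_i,b_{i+1})$.
Summation by parts in (\ref{mom}) shows that it is orthogonal to all
polynomials of degree at most $M-3$. It must change sign $M-2$ times, so its
$M-1$ values are nonzero and alternate in sign. Let $w_i$ be their absolute
values, with $w_0=w_M=0$. Then
\be
|n_i|=w_{i-1}+w_i,\qquad \sum_iw_i=\deg g_1\le4 .
\ee

Suppose that $w_1=\cdots=w_{M-1}=w$. Then $g=\prod_i(\chi-b_i)^{n_i/w}$ has
degree $M-1$, and $g'/g\propto1/Q$ shows that $g-1$ vanishes to order $M-1$
at infinity. So $(g+1)/(g-1)$ is a polynomial, and it deforms a multiple of
the $\phi^4$ potential into $V_1$. We absorb it into $h$, which reduces this
case to $M=2$. In the other cases $(w_i)$ is $(1,2)$, $(1,3)$, $(1,2,1)$ or
$(1,1,2)$, up to reflection. Solving (\ref{mom}) gives the rows of
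(\ref{tab}). For the last row, for instance, $3b_3-2b_2=3$ and
$3b_3^2-2b_2^2=1$, so that $b_2^2-6b_2-3=0$.

Finally we determine $h$, of degree $m$. Both $h-1$ and $h+1$ have only real
zeros, so the critical points of $h$ are real. If a polynomial $P$ has only
real zeros, then $(P'/P)'<0$, and thus $P''/P<0$ wherever $P'=0\ne P$.
Applying this to $h\pm1$, we see that no critical value lies in $(-1,1)$ and
that all critical points are nondegenerate. So $1-h^2$ has $m-1$ double zeros
and two simple real zeros, which we place at $\pm1$. Then
$(1-\phi^2)h'^2=m^2(1-h^2)$, and $h=\pm T_m$. This gives (\ref{five}).
Conversely, (\ref{five}) is the $\epsilon T_m$-deformation of
$\frac12\prod_i(\chi-b_i)^2$, whose first-order equation integrates to
(\ref{seed}). This proves the statement.

The first row of (\ref{tab}) is the sine family of Ref.~\cite{bglm}. The
fourth row with $m=1$ is in Ref.~\cite{gmb}, and some members with $m=2$ are
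in Ref.~\cite{kds}. As an illustration, the second row is solved for every
$m$ by (\ref{kinks}) with $\chi=(2v+5)/(6v+3)$, where
\be
\begin{aligned}
v&=\cosh\left(\tfrac23\,{\rm arccosh}\,e^{4x/3}\right)\quad{\rm or}\\
v&=-\cosh\left(\tfrac23\,{\rm arcsinh}\,e^{4x/3}\right).
\end{aligned}
\ee
The first expression is continued analytically to $x<0$.

The model (\ref{five}) has $N=m(|B|+1)+1$ vacua. Hence this class contains at
most eight inequivalent soluble models for each $N$, and only the Chebyshev
model when $N-1$ is prime to $6$. For $N=4$ there are three. In particular,
$(\phi^2-a^2)^2(\phi^2-b^2)^2$, with $0<a<b$, is soluble only for $b/a=2$ and
$b/a=3$. These are the cases found in Ref.~\cite{gmb}, and the further
ones hoped for there do not exist.

We turn to potentials with complex zeros. Up to an affine change of the field
and a positive factor, every polynomial of degree at most six that has a kink
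with exponential tails is
\be
\begin{aligned}
V=\tfrac18(1-\phi^2)^2\big[&(1+\phi)^2+2\lambda r(1-\phi^2)\\
&+r^2(1-\phi)^2\big],
\end{aligned}
\label{six}
\ee
with $r\ge1$ and $\lambda>-1$. The meson masses $\sqrt{V''}$ at $\phi=1$ and
$\phi=-1$ are $2$ and $2r$. The value $\lambda=1$ is covered by Statement 5.

\emph{Statement 6. For $\lambda\ne1$, the kink of (\ref{six}) is soluble if
and only if the mass ratio $r$ is $1$, $2$ or $3$.}

To solve the model, set $(1+\phi)/(1-\phi)=rw$ and $R=w^2+2\lambda w+1$. The
first-order equation becomes $2r\,dx=(1+rw)\,dw/(w\sqrt R)$. Euler's
substitution $\sqrt R=z+1-w$ gives $dw/\sqrt R=dz/(z+1+\lambda)$, and we
obtain, with $z>0$,
\be
\begin{aligned}
\frac{1+\phi}{1-\phi}&=\frac{r\,z(z+2)}{2(z+1+\lambda)},\\
z(z+1+\lambda)^r&=(z+2)\,e^{2rx}.
\end{aligned}
\ee
For $r=1,2,3$ the equation for $z$ is quadratic, cubic or quartic.

Conversely, let the kink be soluble. Here $d$ is $5$ or $6$, and $V$ has
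points of index $0$ and of index $1$. So does $V_0$, which is therefore
quadratic with distinct zeros. By (\ref{ind}) the poles of $f$ are exactly
$\pm1$, say of orders $n_\pm$. Since $f[\phi(x)]$ grows at the same
exponential rate at both ends, $n_+=rn_-$. The bound (\ref{bound}) gives
$n_++n_-\le5$. Equality would need a step $D_5$, and then $5$ would divide
$d-2$. Thus $n_++n_-\le4$, and $r$ is $1$, $2$ or $3$, as stated.

The case $r=1$ contains the Christ--Lee model \cite{cl}. The cases $r=2,3$
are continuous families of asymmetric wells, which to our knowledge have not
been solved before. They show that first steps of degree three and four
cannot be dropped from Statement 3. The quintic member $r=3$, $\lambda=5/3$
attains the bound (\ref{bound}). Every prime $p\ge5$ is also needed, because
the soluble model $\phi^2(1-\phi^p)^2/2$ has $d-2=2p$, and by (\ref{ind}) the
factor $p$ can only come from a step of degree $p$.

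The classification also covers the periodic potentials of the type built in
Ref.~\cite{ablm}. After a shift of the field they read $V=P(\cos\phi)$, with
$P$ a real polynomial. If $\phi$ is a defect of such a potential, then
$\chi=\cos\phi$ is a defect of the polynomial $(1-\chi^2)P(\chi)$, and one is
soluble exactly when the other is. So Statement 3 applies to every even
trigonometric polynomial.

For example, take the triple sine-Gordon model
$V\propto y(1+\alpha y+\beta y^2)$, with $y=\sin^2(\phi/2)$. Assume that
$\beta\ne0$, that $\alpha^2\ne4\beta$, and that the bracket is positive on
$[0,1]$. The potential for $y$ is proportional to the quintic
$y^2(1-y)(1+\alpha y+\beta y^2)$. If it is soluble, then $V_0$ is again
quadratic with distinct zeros, the only pole of $f$ is $y=0$, and
$\deg f\le4$. The index $3$ at infinity forces $e_f(\infty)=3$, with
$f(\infty)$ a zero of $V_0$. Placing these zeros at $\pm1$, we get
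$f=1+a/y^3+b/y^4$, with $a\ne0$.

The simple zeros of the quintic are the noncritical solutions of $f=\pm1$.
For $b=0$ they must be the roots of $y^3=1$. For $b\ne0$ the remaining
critical point must have value $-1$. This gives $f=1-8u^3+6u^4$ with
$u\propto1/y$, and $f+1=2(u-1)^2(3u^2+2u+1)$. The only real simple zero is
$u=4/3$, so $u=4/(3y)$. Thus there are just two candidates,
\be
V=\tfrac29\,y(1+y+y^2),\qquad V=\tfrac1{128}\,y(16+8y+3y^2).
\ee
Both are soluble. As differentiation shows, their kinks obey, respectively,
\be
\begin{aligned}
&\sin^3(\phi/2)={\rm sech}\,x,\\
&3\sqrt3\,\sin^4(\phi/2)\sinh x+16\cos(\phi/2)=0,
\end{aligned}
\ee
and the second relation is a quartic equation for $\cos(\phi/2)$.

\section{Comments and conclusions}

Non-bijective deformations were introduced in Ref.~\cite{ablm} as a way to
produce examples. We have shown that for polynomial potentials they produce
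every closed-form defect, and that the steps in Statement 3 are enough. This
gives new explicit models, and it also proves that the lists in
Sec.~\ref{sec:mod} cannot be enlarged. By (\ref{bound}), the search for a
closed form at a given degree involves only rational functions of bounded
degree.

The negative results concern the class of functions defined in
Sec.~\ref{sec:conv}. They do not exclude formulas with special functions,
such as the Lambert function. We have also not classified periodic potentials
without a reflection symmetry. For them two complex conjugate points play the
role of $\phi=\infty$, and Statement 4 would have to be replaced.

\end{document}
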